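\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Hg}{\mathcal{H}_{3,g}}
\newcommand{\Hs}{\mathcal{H}^{s}_{3,g}}
\newcommand{\Hf}{\mathcal{H}^{\dagger}_{3,g}}
\newcommand{\Hfs}{\mathcal{H}^{\dagger s}_{3,g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
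\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[The Chow ring of the space of triple covers]{The Chow ring of the space of triple covers of $\PP^1$ via nowhere vanishing sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patel and Vakil that one tautological divisor class generates the rational Chow ring of the degree $3$ Hurwitz space. The idea is to equip each cover with a nowhere vanishing section of its Tschirnhausen bundle. The proof does not use the Maroni stratification, the moduli stack of vector bundles on $\PP^1$, or Grothendieck--Riemann--Roch.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rational Chow ring of the Hurwitz space $\Hg$ of degree $3$ maps from a smooth connected curve of genus $g \geq 2$ to an unparametrized projective line. The universal cover
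$$
\xymatrix @C -1.1pc {
\cC \ar[rr]^{\alpha} \ar[rd]_{f} && \cP \ar[ld]^{\pi} \\
& \Hg}
$$
gives classes $f_*\big(c_1(\omega_f)^i \cdot \alpha^*c_1(\omega_\pi)^j\big)$, which generate the {\sl tautological} subring of $A^*(\Hg)$. We single out two tautological divisor classes:
$$
\kappa_1 = f_*\big(c_1(\omega_f)^2\big), \qquad a = -\tfrac14\, f_*\big(c_1(\omega_f)\cdot \alpha^*c_1(\omega_\pi)\big).
$$
We give a new proof of the main theorem of Patel and Vakil \cite{PV}, in the following form.

\begin{maintheorem}\label{thm:main}
For every $g \geq 2$, the class $a$ generates the ring $A^*(\Hg)$, and $\kappa_1 = \frac43(g-3)\,a$. Thus $A^*(\Hg)$ is always tautological, and $\kappa_1$ generates it whenever $g \neq 3$.
\end{maintheorem}

\begin{remark}
The statement in \cite{PV} names $\kappa_1$ as the generator with no restriction on the genus. Genus $3$ has to be excepted, because there $\kappa_1 = 0$ and $a \neq 0$; see Remark \ref{rem:genus3}. Canning and Larson \cite{CL-Chow} also use the generator $a$, which they call $a_1$.
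\end{remark}

We know of two earlier proofs. The original one \cite{PV} runs through the Maroni stratification. It takes the Chow groups of the open strata from Penev and Vakil \cite{Penev-Vakil} and the Picard group from Stankova \cite{Stankova}, and it computes the classes of the strata by the Porteous formula and Grothendieck--Riemann--Roch. One class of codimension two remains, and is handled by finding the Picard groups of two spaces of covers with a marked ramification point.

The second proof, due to Canning and Larson \cite{CL-taut, CL-Chow}, is the closest to ours. They realize $\Hg$ as an open substack of a vector bundle over a moduli stack of rank two bundles on $\PP^1$. By a theorem of Larson \cite{Larson}, four classes generate the Chow ring of that stack. This rests on the presentation of the stack by Bolognesi and Vistoli \cite{BV}, in terms of matrices of linear forms modulo $GL_{g+2} \times GL_{g+4}$ and changes of coordinates. The presentation gives a list of generators that grows with $g$, and Grothendieck--Riemann--Roch reduces the list to four. Bundles of principal parts then supply the relations. Canning and Larson obtain more than generation: they prove that $A^*(\Hg) = \Q[a]/(a^n)$, where $n = 1$ for $g = 2$, $n = 2$ for $3 \leq g \leq 5$, and $n = 3$ for $g \geq 6$ \cite[Theorem 1.1(1)]{CL-Chow}. We do not recover the exact value of $n$. Their approach is also the basis of later work on covers with marked ramification \cite{CHLLL}.

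Both proofs have to deal with the jumping of the splitting type of the Tschirnhausen bundle $E = (\alpha_*\cO_{\cC}/\cO_{\cP})^\vee$. We avoid this by passing to the space $\cW^\circ$ of covers together with a nowhere vanishing section of $E$. The argument then has three ingredients:
\begin{enumerate}
\item The section makes $E$ an extension of $\det E$ by $\cO$. Extensions of all splitting types lie in one vector space, and so $A^*(\cW^\circ)$ is generated by $a$ and $c_2(V)$, where $\cP = \PP V$.
\item By excision, the only classes lost in passing from $\Hg$ to $\cW^\circ$ are pushforwards of multiples of $c_2(E)$.
\item Because the curves are smooth, $c_2(V)$ and $c_2(E)$ are divisible by $a$.
\end{enumerate}
Together these say that every class of positive degree is divisible by $a$.

Each ingredient has a precedent. Splitting off a nowhere vanishing section goes back to Serre (see \cite[Theorem 2]{Atiyah}), and viewing a rank two bundle with a section as an extension is the starting point of Thaddeus's work on pairs \cite{Thaddeus}. The excision in (2) is a case of the Trapezoid Lemma of \cite[Lemma 2.1]{CL-Chow}, which is used there to find relations. The relations in (3) are the principal parts relations of \cite{CL-Chow}, in a factored form that can be solved by inspection. What we believe to be new is the use of $\cW^\circ$ to find generators. Steps (1) and (2) take a paragraph or two each, and they replace the intersection theory of the stack of vector bundles. Apart from the formal properties of Chow groups, the only theorem we quote in proving Theorem \ref{thm:main} is the description of triple covers by binary cubics, on which both earlier proofs also depend.

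The same computation yields the following known facts. Here $q \colon \Hf \to \Hg$ is the space of covers of a fixed $\PP^1$, and a superscript $s$ marks the simply branched locus.

\begin{maintheorem}\label{thm:more}
We have $a^3 = 0$ in $A^*(\Hg)$. The map $q^*$ identifies $A^*(\Hf)$ with $A^*(\Hg)/(a^2)$. The rings $A^*(\Hs)$ and $A^*(\Hfs)$ both equal $\Q$.
\end{maintheorem}

\begin{remark}
It is stated in \cite{PV} that $q^*$ is an isomorphism. Given the values of $n$ above, this holds only for $g \leq 5$. The discrepancy for large $g$ was pointed out by Zheng \cite{Zheng}.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:prelim} recalls the structure of triple covers. Section \ref{sec:scroll} proves (3) and computes $\kappa_1$. Section \ref{sec:sections} proves (1) and (2). Both theorems are deduced in Section \ref{sec:chow}.

\subsection{Notation and conventions}
The ground field is algebraically closed of characteristic zero, and Chow groups have rational coefficients. As in \cite{PV, CL-Chow}, we may therefore replace $[\Hf/PGL_2]$ by the $\mu_2$-gerbe $[\Hf/SL_2]$ over it, which has the same Chow ring. From now on $\Hg$ denotes the latter, a smooth quotient stack. An object over a scheme $T$ consists of a rank two bundle $V$ on $T$ with trivialized determinant and a finite flat map $C \to \PP V$ of degree $3$, where $C \to T$ is a family of smooth connected curves of genus $g$.

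We use the following standard properties of Chow groups of quotient stacks \cite{EG}: the excision sequence, the projective bundle formula, the bijectivity of pullback to a vector bundle, and the surjectivity of pushforward along a surjective projective morphism. We also use that $A^*(B(SL_2 \times \Gm))$ is generated by $c_2$ of the universal rank two bundle and $c_1$ of the universal line bundle. Pullbacks of classes are usually left out of the notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Triple covers as binary cubics}
For a rank two bundle $E$, put
$$
U(E) = \Sym^3 E \otimes \det E^\vee .
$$
A section of $U(E)$ is the same as a section of $\cO(3) \otimes \det E^\vee$ on the $\PP^1$-bundle $\Proj \Sym E$. The following theorem is from \cite{Miranda} and \cite[Theorem 3.4]{CE}; see \cite[\S 3.1]{CL-taut} for this formulation.

\begin{theorem}[Miranda, Casnati--Ekedahl]\label{thm:cubic}
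Let $Y$ be a scheme, and consider pairs $(E,\eta)$, where $E$ is a rank two bundle on $Y$ and $\eta$ is a nowhere vanishing section of $U(E)$. Taking the zero scheme of $\eta$ in $\Proj \Sym E$ is an equivalence, compatible with base change, from the groupoid of such pairs to the groupoid of finite flat Gorenstein maps $\alpha \colon C \to Y$ of degree $3$. The bundle is recovered as $E = (\alpha_*\cO_C/\cO_Y)^\vee$.
\end{theorem}

Our covers are Gorenstein, since their fibers are divisors on smooth curves. For a cover of $\PP^1$ of genus $g$, the equality $\chi(\cO_C) = 1 + \chi(E^\vee)$ gives $\deg E = g+2$. We need the following classical bound.

\begin{lemma}\label{lem:positive}
For a triple cover of $\PP^1$ by a smooth connected curve, $E$ and $U(E)$ are sums of line bundles of nonnegative degree. In particular, both are globally generated and have $H^1 = 0$.
\end{lemma}

\begin{proof}
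Write $E = \cO(m)x \oplus \cO(n)y$ with $m \leq n$. The summands of $U(E)$ corresponding to $x^3, x^2y, xy^2, y^3$ have degrees
$$
2m-n \;\leq\; m \;\leq\; n \;\leq\; 2n-m .
$$
If $2m - n < 0$, then $y$ divides $\eta$, and the curve contains the section $y = 0$. This is impossible for an irreducible curve of degree $3$ over $\PP^1$.
\end{proof}

\subsection{Classes on the universal line}
Let $z = c_1(\cO(1))$ on $\cP = \PP V$. The ring $A^*(\cP)$ is free over $A^*(\Hg)$ with basis $1, z$, and $\pi_*$ takes the coefficient of $z$. As $\det V$ is trivial,
$$
z^2 = -c_2(V), \qquad c_1(\omega_\pi) = -2z .
$$
Let $E$ now be the universal Tschirnhausen bundle on $\cP$, and put $e_i = c_i(E)$. We have canonically
$$
\det E = \pi^*N \otimes \cO(g+2), \qquad \text{where } N = \pi_*\big(\det E \otimes \cO(-g-2)\big)
$$
is a line bundle on $\Hg$. We take $a = c_1(N)$ as our working definition of $a$, so that
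\begin{equation}\label{eq:e1}
e_1 = a + (g+2)z .
\end{equation}
Proposition \ref{prop:kappa} shows that it agrees with the definition in the introduction.

\section{The universal scroll $\cS$}\label{sec:scroll}

Let $\gamma \colon \cS = \Proj \Sym E \to \cP$, and let $\zeta = c_1(\cO_{\cS}(1))$. The ring $A^*(\cS)$ is free over $A^*(\cP)$ with basis $1, \zeta$, and $\gamma_*$ takes the coefficient of $\zeta$. By Theorem \ref{thm:cubic}, $\cC$ is a divisor in $\cS$. We have
$$
\zeta^2 = e_1\zeta - e_2, \qquad c_1(\omega_\gamma) = e_1 - 2\zeta, \qquad [\cC] = 3\zeta - e_1,
$$
and hence
\begin{equation}\label{eq:zetaC}
\zeta \cdot [\cC] = 2e_1\zeta - 3e_2 .
\end{equation}

\subsection{The classes $c_2(V)$ and $c_2(E)$}

\begin{proposition}\label{prop:relations}
In $A^*(\cP)$ we have
\begin{equation}\label{eq:relations}
9e_2 = 4e_1(e_1 - z), \qquad e_1(e_1 - z)(e_1 - 2z) = 0 .
\end{equation}
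Consequently $c_2(V) = \frac{3}{g(g+2)}\,a^2$, and $e_2$ is divisible by $a$ in $A^*(\cP)$.
\end{proposition}

\begin{proof}
Since $\cC$ is smooth over $\Hg$, the differential of its equation is a nowhere vanishing section of the restriction to $\cC$ of the rank two bundle $\Omega_{\cS/\Hg} \otimes \cO_{\cS}(\cC)$. So the product of $[\cC]$ with the second Chern class of this bundle is zero. As $\Omega_{\cS/\Hg}$ is an extension of $\omega_\gamma$ by $\gamma^*\omega_\pi$, the Chern roots of the bundle are $\zeta$ and $3\zeta - e_1 - 2z$. By \eqref{eq:zetaC},
$$
0 = (2e_1\zeta - 3e_2)(3\zeta - e_1 - 2z) = \big(4e_1(e_1 - z) - 9e_2\big)\,\zeta - 3e_2(e_1 - 2z).
$$
Both coefficients vanish, which gives \eqref{eq:relations}.

By \eqref{eq:e1}, the second relation reads
\begin{equation}\label{eq:product}
\big(a + (g+2)z\big)\big(a + (g+1)z\big)\big(a + gz\big) = 0 .
\end{equation}
In the basis $1, z$, the coefficient of $z$ on the left is $(g+1)\big(3a^2 - g(g+2)c_2(V)\big)$. This gives the formula for $c_2(V)$. Finally, modulo $a$, the first relation becomes $9e_2 \equiv 4(g+2)(g+1)z^2$, and $z^2 = -c_2(V) \equiv 0$.
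\end{proof}

\subsection{The class $\kappa_1$}

\begin{proposition}\label{prop:kappa}
We have $f_*\big(c_1(\omega_f) \cdot \alpha^*c_1(\omega_\pi)\big) = -4a$ and $\kappa_1 = \frac43(g-3)\,a$.
\end{proposition}

\begin{proof}
By adjunction, $c_1(\omega_f)$ is the restriction of $\zeta - 2z$. By \eqref{eq:zetaC}, $\alpha_*$ sends $1, \zeta, \zeta^2$ to $3$, $2e_1$, $2e_1^2 - 3e_2$. Using \eqref{eq:relations} to remove $e_2$, we find
\begin{align*}
\alpha_*\big((\zeta - 2z)(-2z)\big) &= -4e_1z + 12z^2, \\
\alpha_*\big((\zeta - 2z)^2\big) &= 2e_1^2 - 3e_2 - 8e_1z + 12z^2 = \tfrac23 e_1^2 - \tfrac{20}{3} e_1z + 12z^2 .
\end{align*}
Now apply $\pi_*$, which sends $e_1^2$, $e_1z$, $z^2$ to $2(g+2)a$, $a$, $0$.
\end{proof}

\section{The space $\cW^\circ$ of nowhere vanishing sections}\label{sec:sections}

By Lemma \ref{lem:positive}, $\pi_*E$ is a vector bundle on $\Hg$ whose formation commutes with base change. Let $\cW$ be its total space. It parametrizes covers together with a section $s \in H^0(\PP^1, E)$. Let $\cW^\circ \subset \cW$ be the open substack where $s$ has no zero on $\PP^1$.

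\subsection{Expressing $\cW^\circ$ through extensions}

\begin{proposition}\label{prop:extensions}
The ring $A^*(\cW^\circ)$ is generated by $a$ and $c_2(V)$.
\end{proposition}

\begin{proof}
The pair $(V,N)$ defines a map from $\cW^\circ$ to $\cB = B(SL_2 \times \Gm)$. It suffices to factor this map into open immersions and vector bundle projections, since each of these is surjective on Chow rings. We construct such a factorization
$$
\cW^\circ \cong \cY^\circ \subset \cY \longrightarrow \cX^\circ \subset \cX \longrightarrow \cB .
$$

Write $V$ and $N$ also for the universal bundles on $\cB$, and put $M = \pi^*N \otimes \cO(g+2)$ on $\pi \colon \PP V \to \cB$. Since $M^\vee$ has negative degree on the fibers, $\pi_*M^\vee$ vanishes after any base change, and $R^1\pi_*M^\vee$ is a vector bundle whose formation commutes with base change. For a scheme $T$ over $\cB$, the Leray spectral sequence gives
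$$
\Hom(M_T, \cO) = 0, \qquad \Ext^1(M_T, \cO) = H^0\big(T, (R^1\pi_*M^\vee)_T\big).
$$
Thus extensions
\begin{equation}\label{eq:extension}
0 \longrightarrow \cO \xrightarrow{\ s\ } F \xrightarrow{\ r\ } M \longrightarrow 0
\end{equation}
have no nontrivial automorphisms, and their moduli stack is the total space $\cX$ of $R^1\pi_*M^\vee$. Let $\cX^\circ \subset \cX$ be the open substack where $H^1(\PP^1, U(F)) = 0$. Over $\cX^\circ$, the cubics $\eta \in H^0(\PP^1, U(F))$ form a vector bundle $\cY$. Let $\cY^\circ \subset \cY$ be the open substack where $\eta$ vanishes nowhere on $\PP^1$ and defines a smooth connected curve. This curve has genus $g$, because $\deg F = g+2$.

It remains to identify $\cY^\circ$ with $\cW^\circ$. By Theorem \ref{thm:cubic}, an object of $\cW^\circ$ is a tuple $(V, E, \eta, s)$, so forgetting $N$ and $r$ defines a map $\cY^\circ \to \cW^\circ$. Conversely, such a tuple gives the extension
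$$
0 \longrightarrow \cO \xrightarrow{\ s\ } E \xrightarrow{\ s \wedge -\ } \det E = \pi^*N \otimes \cO(g+2) \longrightarrow 0,
$$
which lies in $\cX^\circ$ by Lemma \ref{lem:positive}. Together with $\eta$, it is an object of $\cY^\circ$. The two constructions are inverse, because for any extension \eqref{eq:extension} there is a unique isomorphism $\det F \cong M$ carrying $s \wedge -$ to $r$.
\end{proof}

\subsection{Excising the sections with a zero}

\begin{proposition}\label{prop:excision}
The kernel of the pullback $A^*(\Hg) \to A^*(\cW^\circ)$ consists of the classes $\pi_*(e_2 \cdot \beta)$ with $\beta \in A^*(\cP)$.
\end{proposition}

\begin{proof}
The evaluation map $\pi^*\pi_*E \to E$ is surjective by Lemma \ref{lem:positive}. Its kernel
$$
\cK = \{(p,s) \mid s(p) = 0\} \subset \cP \times_{\Hg} \cW
$$
is therefore a vector subbundle over $\cP$ with quotient $E$, and its class in $\cP \times_{\Hg} \cW$ is $e_2$. The map $\cK \to \cW$ is projective with image $\cW \setminus \cW^\circ$, so the sequence
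$$
A_*(\cK) \longrightarrow A_*(\cW) \longrightarrow A_*(\cW^\circ) \longrightarrow 0
$$
is exact. Every class on the vector bundle $\cK$ is the pullback of some $\beta \in A^*(\cP)$. By the projection formula, its pushforward to $\cP \times_{\Hg} \cW$ is $e_2 \cdot \beta$. By flat base change, its pushforward to $\cW$ is the pullback of $\pi_*(e_2 \cdot \beta)$. Since $A^*(\Hg) \to A^*(\cW)$ is an isomorphism, the proposition follows.
\end{proof}

\section{The Chow ring of $\Hg$}\label{sec:chow}

\subsection{The generator}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x \in A^i(\Hg)$ with $i > 0$. By Proposition \ref{prop:extensions}, $x$ agrees on $\cW^\circ$ with a polynomial $P(a, c_2(V))$ of codimension $i$. By Proposition \ref{prop:excision},
$$
x = P\big(a, c_2(V)\big) + \pi_*(e_2 \cdot \beta)
$$
for some $\beta \in A^*(\cP)$. Both terms are divisible by $a$, by Proposition \ref{prop:relations} and the projection formula. Hence $A^i(\Hg) = a \cdot A^{i-1}(\Hg)$. The same two propositions in codimension zero give $A^0(\Hg) = \Q$, so $a^i$ spans $A^i(\Hg)$ by induction. Proposition \ref{prop:kappa} identifies $a$ with the tautological class of the introduction and gives the formula for $\kappa_1$.
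\end{proof}

\subsection{Framed covers and simply branched covers}

\begin{proof}[Proof of Theorem \ref{thm:more}]
The coefficient of $1$ in \eqref{eq:product} is
$$
a^3 - (3g^2 + 6g + 2)\,a\,c_2(V) = -\frac{2(2g+1)(2g+3)}{g(g+2)}\,a^3 ,
$$
so $a^3 = 0$.

The stack $\Hf$ is the bundle of frames $(v,w)$ of $V$ with $v \wedge w = 1$. Forgetting $w$ makes it an affine line bundle over the complement of the zero section in $V$. Hence $A^*(\Hf) = A^*(\Hg)/(c_2(V))$, which is a case of a theorem of Vistoli \cite{Vistoli}. By Proposition \ref{prop:relations}, the ideal $(c_2(V))$ equals $(a^2)$.

The discriminant of $\eta$ is a section of $(\det E)^{\otimes 2}$ that cuts out the branch divisor. It is thus a binary form of degree $2g+4$ with coefficients in $N^{\otimes 2}$. The discriminant of such a form is an $SL_2$-invariant of degree $4g+6$. It gives a section $\delta$ of $N^{\otimes(8g+12)}$ whose nonvanishing locus is exactly $\Hs$. So $a$ restricts to zero on $\Hs$ and on $\Hfs$. The Chow rings of both are quotients of $A^*(\Hg)$, and therefore equal $\Q$.
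\end{proof}

\begin{remark}\label{rem:genus3}
Let $g = 3$, so that $\kappa_1 = 0$. Projecting a fixed smooth plane quartic from each of its points gives a complete one-parameter family of triple covers. After a finite base change if necessary, it lifts to the $SL_2$ quotient. The projection from $p$ fails to be simply branched exactly when some line cuts out a divisor $p + 3p'$. The quartic has a finite, nonzero number of flexes, so on this family the section $\delta$ has a zero without vanishing identically. Hence $a$ has positive degree on the family, and $\kappa_1$ does not generate $A^*(\mathcal{H}_{3,3})$.
\end{remark}

\section{Further directions}

The proof of Proposition \ref{prop:excision} applies to a fiberwise globally generated bundle of any rank, and dividing by a nowhere vanishing section lowers the rank by one. One could try to repeat this step for the bundles that describe covers of degree $4$ and $5$. The obstacle is Lemma \ref{lem:positive}. In those degrees the bundle of equations can have nonzero $H^1$, which is why the results of \cite{CL-taut} are limited to a range of codimensions. Our argument does not address this.

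\end{document}
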